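\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ob}{\bar{\mathcal{O}}}
\newcommand{\dO}{\partial\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\scap}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\A}[1]{\textbf{(#1)}}

\title{Strong approximation of reflected diffusions\\ in a convex domain}
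\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the projected Euler scheme for a diffusion with normal reflection in a bounded convex domain. Up to logarithms, its strong error is known to be at most $h^{1/4}$ in general and at most $h^{1/2}$ in a polyhedron, where $h$ is the time step. We prove that the order $\frac12$ holds in every bounded convex domain when the noise is isotropic near the boundary. This covers reflected Brownian motion and the projected Langevin algorithm. Where the boundary is $C^2$, a non-characteristic condition is enough, and the diffusion may degenerate inside the domain. The same bound holds for the penalization method. We also show that, for general Lipschitz coefficients, the exponent $\frac14$ cannot be improved.
\end{abstract}

\section{Introduction}

Fix a horizon $T>0$, a bounded open convex set $\Oc\subset\R^d$ with $d\ge2$, and a $d$-dimensional Brownian motion $W$ on a filtered space $(\Omega,\Fc,(\Fc_t)_{t\ge0},\P)$ satisfying the usual conditions. Given $X_0\in\Ob$ and Lipschitz coefficients $b$ and $\sigma$, let $X$ be the $\Ob$-valued solution of the reflected SDE
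\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s+\int_0^t n_s\,d\ell_s .
\end{equation}
Here $\ell$ is continuous and non-decreasing, it grows only when $X\in\dO$, and $n_s$ is a unit inward normal at $X_s$. Existence and pathwise uniqueness are due to Tanaka \cite{Ta79} and require no smoothness of $\dO$.

Such processes represent the solutions of Neumann problems. They are also used to sample under constraints: for $\sigma=\sqrt2\,I_d$ and $b=-DV$, the invariant density is proportional to $e^{-V}\one_\Oc$.

The simplest discretization of \eqref{sde} alternates an Euler step with the Euclidean projection $\Pi$ on $\Ob$. On the grid $t_i:=ih$, $h:=T/N$, it reads
\begin{equation}\label{euler}
\bar X_0:=X_0,\qquad \bar X_{t_{i+1}}:=\Pi\big(\bar X_{t_i}+b(\bar X_{t_i})h+\sigma(\bar X_{t_i})(W_{t_{i+1}}-W_{t_i})\big).
\end{equation}
Our aim is to find the order of the strong error
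\[
\Err_p(h):=\sup_{X_0\in\Ob}\ \E\Big[\sup_{t\le T}|X_t-\bar X_{\phi(t)}|^p\Big]^{1/p},\qquad \phi(t):=\max\{t_i:t_i\le t\}.
\]

The known bounds go back to S{\l}omi\'nski \cite{Sl94,Sl01} and Pettersson \cite{Pe95}. They are
\begin{equation}\label{known}
(h|\log h|)^{1/4}\ \text{ in a general convex domain},\qquad (h|\log h|)^{1/2}\ \text{ in a polyhedron}.
\end{equation}
The first one comes from expanding $|X-\bar X|^2$. Convexity gives the reflection terms the right sign up to a defect of order $h^{1/2}$, and this defect bounds the \emph{square} of the error. The second one uses the Lipschitz continuity of the Skorokhod map of a polyhedron \cite{DuIs91}, with a constant which is not uniform over the polyhedra that approximate a given body. The same two rates are found for penalization \cite{Sl13}. They also appear in the analysis of the projected Langevin algorithm, see \cite{BuElLe18,La21,Le23} for general bodies and \cite{ZhLa22} for polyhedra. More is known for smooth boundaries, see e.g.\ \cite{Me83,Li95} and, for the weak error, \cite{CoPaSa98,Go01,LeShTr23}. For a general convex domain, we know of no improvement of the exponent $\frac14$, even for reflected Brownian motion, and of no example showing that it is needed.

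\medskip

We show that the answer depends on the noise. If $\sigma\sigma^*$ is a positive multiple of the identity near $\dO$, then
\[
\Err_p(h)\le C\,h^{1/2}|\log h|^{5/2}
\]
in \emph{every} bounded convex domain. For general Lipschitz coefficients, on the contrary, no exponent larger than $\frac14$ is valid in \eqref{known}.

\medskip

On the smooth non-characteristic part of the boundary, we adapt a test function argument of Bouchard and Menozzi \cite{BoMe09}, who approximate exit times and backward SDEs stopped at the boundary, see also \cite{BoGeGo17}. They treat the boundary and the interior separately. At the boundary they use barriers and, following Freidlin \cite{Fr85}, apply It\^o's formula to a squared distance. Away from the corners, this only involves the normal component of the noise. The stability of the flow then carries the estimate inside the domain, where no ellipticity is needed.

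A stopped process meets the boundary once, while a reflected one keeps coming back, and the errors made at these visits add up. We deal with this in two steps. First, our test function is the squared distance from $X-\bar X$ to a \emph{segment} of length about $h^{1/2}$, directed along the current normal. It is a moving version of the convex set used for polyhedra by Dupuis and Ishii \cite{DuIs91}. Reflection on a flat boundary never increases it, so the error is at most $h^{1/2}$ times the total angle through which the normal turns along the path of $X$. The role of the successive normals is familiar from the derivative of the reflected flow in smooth domains \cite{Bu09}. Second, the normal of a convex body has bounded variation on the boundary, and we deduce that this total angle is of order $|\log h|^2$ at most. With anisotropic noise, the process can instead return to an edge very often. This leads to the lower bound, whose barriers are the harmonic functions of Varadhan and Williams \cite{VaWi85}.

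\medskip

Section \ref{sec2} sets the notations and assumptions, and Section \ref{sec3} states the results. In Section \ref{sec4} we bound the error by the turning of the normal, which is estimated in Section \ref{sec5}. The lower bound is proved in Section \ref{sec6}. A lemma of convex geometry is left to the Appendix.

\section{Notations and assumptions}\label{sec2}

We write $|\cdot|$ for the Euclidean norm of a vector or a matrix, $\scap{\cdot}{\cdot}$ for the scalar product, $M^*$ for the transpose of $M$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$. Open and closed balls are denoted by $B(x,r)$ and $\bar B(x,r)$. The positive constants $c$ and $C$ may change from line to line. They depend on $\Oc$, $b$, $\sigma$, $T$ and $p$, but not on $X_0$, on $h$, or on the parameter $\delta$ below.

For $a\in\dO$, the set of unit inward normals is
\[
\Nc(a):=\{n:\ |n|=1,\ \scap{y-a}{n}\ge0\ \text{ for all }y\in\Ob\}.
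\]
The map $\Pi$ is $1$-Lipschitz. If $q\notin\Ob$, then $\Pi q-q$ is a positive multiple of an element of $\Nc(\Pi q)$. We set
\[
\Nc(x,s):=\bigcup_{a\in\dO\cap\bar B(x,s)}\Nc(a),\qquad \omega(x,s):=\operatorname{diam}\Nc(x,s),
\]
with $\operatorname{diam}\emptyset=0$. The function $\omega$ is bounded by $2$, non-decreasing in $s$, and upper semicontinuous.

\subsection{Assumptions on $\Oc$, $b$ and $\sigma$}

Throughout the paper, the following holds for some $L\ge1$.

\medskip
\noindent\A{HL}: $b$ and $\sigma$ are bounded by $L$ and $L$-Lipschitz on $\R^d$.

\medskip
\noindent\A{D}: $\Oc$ is open and convex and, after a translation, $B(0,L^{-1})\subset\Oc\subset B(0,L)$.

\medskip
The order $\frac12$ will be obtained under a local condition at the boundary.

\medskip
\noindent\A{C}: Each $a\in\dO$ has a neighborhood $\mathcal V$ such that at least one of the following holds:
\begin{itemize}
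\item[\A{C1}] $\sigma\sigma^*=\lambda I_d$ on $\mathcal V\cap\Ob$, for some positive function $\lambda$;
\item[\A{C2}] $\dO\cap\mathcal V$ is of class $C^2$, and $\sigma(a)^*n\ne0$ for the normal $n$ at $a$.
\end{itemize}

This has the same form as the assumption of \cite{BoMe09}, which combines a non-characteristic condition on the smooth part of the boundary with a stronger condition near the corners. Here the singular set is arbitrary and may be dense in $\dO$. For $\sigma=I_d$, condition \A{C} holds in every domain.

\subsection{Approximate solutions}

Besides \eqref{euler}, we consider the penalized equation
\begin{equation}\label{penal}
X^h_t=X_0+\int_0^tb(X^h_s)\,ds+\int_0^t\sigma(X^h_s)\,dW_s+\frac1h\int_0^t(\Pi X^h_s-X^h_s)\,ds .
\end{equation}
The next definition covers both methods. From now on, $0<\delta\le(2L)^{-1}$.

\begin{Definition}\label{defapp}
Let $\theta\le\infty$ be a stopping time. A \emph{$\delta$-solution up to $\theta$} is a process
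\[
\tilde X_t=X_0+\int_0^{t\wedge\theta}b(U_s)\,ds+\int_0^{t\wedge\theta}\sigma(U_s)\,dW_s+\int_0^{t}\tilde n_s\,d\tilde\ell_s ,
\]
where $U$ and $\tilde n$ are progressively measurable, $\tilde\ell$ is adapted, continuous, non-decreasing and constant after $\theta$, and
\begin{itemize}
\item[(a)] $|U_t-\tilde X_t|\le\delta$ and $\dist(\tilde X_t,\Oc)\le\delta$ for $t<\theta$;
\item[(b)] $\tilde n_t\in\Nc(\tilde X_t,\delta)$ for $d\tilde\ell$-almost every $t$.
\end{itemize}
\end{Definition}

The process $X$ is itself a $\delta$-solution, with $\theta=\infty$.

We measure the turning of the normal along $X$, at resolution $\delta$, by
\begin{equation}\label{defR}
\Rc(\delta):=\sup_{X_0\in\Ob}\E\int_0^1G_\delta(X_t)\,dt,\qquad
G_\delta(x):=\frac{\omega(x,9\rho(x))}{\rho(x)^2},\qquad \rho(x):=\delta+\dist(x,\dO).
\end{equation}
Indeed, $X$ needs a time of order at least $\rho^2$ to travel a distance $\rho$, and meanwhile the normal at the nearest boundary point moves by at most $\omega$. Note that $\rho$ is $1$-Lipschitz and that $\delta\le\rho\le L+1$ on $\Ob$.

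\section{Main results}\label{sec3}

Our first estimate does not use \A{C}. Its right-hand side only involves the exact solution.

\begin{Proposition}\label{prop}
Let \A{HL} and \A{D} hold and let $p\ge1$. There is $C>0$ such that every $\delta$-solution $\tilde X$ up to a stopping time $\theta$ satisfies
\[
\Big\|\sup_{t\le\theta\wedge T}|X_t-\tilde X_t|\Big\|_p\le C\,\delta\,\big(1+\Rc(\delta)\big).
\]
\end{Proposition}

This is proved in Section \ref{sec4}. The quantity $\Rc(\delta)$ is controlled by the next result, proved in Section \ref{sec5}.

\begin{Theorem}\label{thmR}
Under \A{HL}, \A{D} and \A{C}, we have $\Rc(\delta)\le C|\log\delta|^2$.
\end{Theorem}

Outside an event of negligible probability, \eqref{euler} and \eqref{penal} provide $\delta$-solutions with $\delta$ of order $(h|\log h|)^{1/2}$, see Section \ref{secschemes}. This gives our main result.

\begin{Theorem}\label{main}
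Let \A{HL}, \A{D} and \A{C} hold and let $p\ge1$. Then, for $h\le\frac12$,
\[
\Err_p(h)+\sup_{X_0\in\Ob}\Big\|\sup_{t\le T}|X_t-X^h_t|\Big\|_p\le C\,h^{1/2}|\log h|^{5/2}.
\]
\end{Theorem}

The exponent $\frac12$ is optimal for $\Err_p(h)$, since $X$ moves by a distance of order $h^{1/2}$ during one step. The error at the terminal time alone is already of this order for Brownian motion on a half-line \cite{AsGlPi95}.

Our last result shows that \A{C} cannot be dropped, and that the general exponent in \eqref{known} is sharp.

\begin{Theorem}\label{lower}
Let $\gamma>\frac14$.
\begin{itemize}
\item[\rm(i)] Take $T=1$, $b=0$, $\sigma=\operatorname{diag}(\eta,1,0)$ and
\begin{equation}\label{domain}
\Oc=\{(x,y,z)\in\R^3:\ \max(|x|,z^2)<y<1\}.
\end{equation}
If $\eta>0$ is small enough, then $\sup_{X_0\in\Ob}\E|X_T-\bar X_T|\ge h^\gamma$ for all large $N$.
\item[\rm(ii)] Take $T=3$. There are a domain of $\R^5$ and coefficients satisfying \A{D} and \A{HL}, and a fixed point $X_0$, such that $\E|X_T-\bar X_T|\ge h^\gamma$ for all large multiples $N$ of $3$.
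\end{itemize}
\end{Theorem}

Each of the four faces of \eqref{domain} is smooth and non-characteristic, so the loss is due to the edges.

\begin{Remark}
Let $\sigma=\sqrt2\,I_d$ and $b=-DV$ on $\Ob$, where $V$ is $m$-strongly convex with a Lipschitz gradient, and let $h=1/N$. Two solutions of \eqref{sde} driven by the same noise approach each other at the rate $e^{-mt}$. Restarting the exact equation from $\bar X_k$ at the integer time $k$, we get, for $k\le t\le k+1$,
\[
\|X_t-\bar X_{\phi(t)}\|_p\le e^{-m(t-k)}\|X_k-\bar X_k\|_p+Ch^{1/2}|\log h|^{5/2}.
\]
The strong error of the projected Langevin algorithm is therefore $O(h^{1/2}|\log h|^{5/2})$ uniformly in time, in any convex body. Unlike \cite{BuElLe18,Le23}, we do not track the dependence on the dimension.
\end{Remark}

\begin{Remark}
We do not claim that the power of the logarithm is optimal. Also, $\sigma$ is degenerate in Theorem \ref{lower}. For a uniformly elliptic but anisotropic $\sigma$ in a non-smooth domain, Proposition \ref{prop} applies, but we do not determine the order.
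\end{Remark}

\section{Approximation error: Proofs of Proposition \ref{prop} and Theorem \ref{main}}\label{sec4}

We use two classical facts. The first is the energy inequality, see Chapter VI of \cite{DeMe82}. If $A$ is adapted, right-continuous and non-decreasing with $A_{0-}=0$, and if $\E[A_\infty-A_{\tau-}\,|\,\Fc_\tau]\le K$ for all finite stopping times $\tau$, then
\begin{equation}\label{energy}
\E[A_\infty^p]\le p!\,K^p\qquad\text{for every integer }p\ge1 .
\end{equation}
The second concerns the squared distance $\Psi$ to a closed convex set. Its gradient is $2$-Lipschitz. By mollification and It\^o's formula, every continuous semimartingale $Y$ satisfies
\begin{equation}\label{ito}
\Psi(Y_t)-\Psi(Y_s)\le\int_s^t\scap{D\Psi(Y_r)}{dY_r}+\sum_{i=1}^d\big(\langle Y^i\rangle_t-\langle Y^i\rangle_s\big),\qquad s\le t.
\end{equation}

\subsection{Test functions}

For a unit vector $\nu$, let $\Psi_\nu$ be the squared distance to the segment $\{s\nu:|s|\le2\delta\}$. The projection of $\Delta\in\R^d$ on this segment is $\chi\nu$, where $\chi$ is $\scap{\Delta}{\nu}$ truncated at $\pm2\delta$. With $v:=\Delta-\chi\nu$, we have $\Psi_\nu(\Delta)=|v|^2$, $D\Psi_\nu(\Delta)=2v$, and
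\begin{equation}\label{satur}
\scap v\nu>0\ \Rightarrow\ \chi=2\delta,\qquad\qquad \scap v\nu<0\ \Rightarrow\ \chi=-2\delta .
\end{equation}

The next lemma is the key point. The effect of either reflection on $\Psi_\nu$ is governed by the normals close to the \emph{exact} solution, however far away the approximation may be.

\begin{Lemma}\label{key}
Let $x\in\Ob$ and $\tilde x\in\R^d$ with $\dist(\tilde x,\Oc)\le\delta$. Let $v$ be associated with $\Delta:=x-\tilde x$, and set
\[
\kappa:=\sup\{|n'-\nu|:\ n'\in\Nc(x,3\delta)\},\qquad\sup\emptyset:=0 .
\]
\begin{itemize}
\item[\rm(i)] If $x\in\dO$ and $n\in\Nc(x)$, then $\scap vn\le\kappa|v|$.
\item[\rm(ii)] If $\tilde n\in\Nc(\tilde x,\delta)$, then $-\scap v{\tilde n}\le\kappa|v|$.
\end{itemize}
\end{Lemma}

\begin{proof}
Both claims are obvious if $\kappa\ge1$. Assume $\kappa<1$, so that $\scap{\nu}{n'}>\frac12$ for all $n'\in\Nc(x,3\delta)$.

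1. If $\scap v\nu\le0$, then $\scap vn\le\scap v{n-\nu}\le\kappa|v|$. Otherwise $\chi=2\delta$. Since $\scap\Delta n\le\scap{x-\Pi\tilde x}{n}+\delta\le\delta$, we then get $\scap vn\le\delta-2\delta\scap\nu n\le0$.

2. Let $a\in\dO$ be such that $|a-\tilde x|\le\delta$ and $\tilde n\in\Nc(a)$. Set
\[
q:=a+v=x+(a-\tilde x)-\chi\nu,\qquad e:=|\Pi q-q| .
\]
Since $\scap{\Pi q-a}{\tilde n}\ge0$, we have $-\scap v{\tilde n}=\scap{a-q}{\tilde n}\le e$. We may thus assume $e>0$. As $|\Pi q-x|\le|q-x|\le3\delta$, the vector $n':=(\Pi q-q)/e$ belongs to $\Nc(x,3\delta)$. Moreover $e\le\scap{y-q}{n'}$ for all $y\in\Ob$. The choices $y=x$ and $y=a$ give
\[
e\le\delta+\chi\scap\nu{n'}\qquad\text{and}\qquad e\le-\scap v{n'} .
\]
The first inequality rules out $\chi=-2\delta$, so $\scap v\nu\ge0$ by \eqref{satur}. The second one then yields $e\le\scap v{\nu-n'}\le\kappa|v|$.
\end{proof}

The squared distance to a point controls the amount of reflection and the speed of $X$.

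\begin{Lemma}\label{local}
Let $\tau$ be a finite stopping time and let $r$ be $\Fc_\tau$-measurable with values in $(0,L+1]$.
\begin{itemize}
\item[\rm(i)] If $r\ge\delta$, every $\delta$-solution satisfies $\E[\tilde\ell_{\tau+r^2}-\tilde\ell_\tau\,|\,\Fc_\tau]\le Cr$. In particular, this holds for $\ell$.
\item[\rm(ii)] The stopping time
\begin{equation}\label{zeta}
\zeta(\tau,r):=\inf\{t\ge\tau:|X_t-X_\tau|\ge r/2\}\wedge(\tau+r^2)
\end{equation}
satisfies $\E[\zeta(\tau,r)-\tau\,|\,\Fc_\tau]\ge cr^2$.
\end{itemize}
\end{Lemma}

\begin{proof}
1. It is enough to work on $\{\tau<\theta\}$. Set $\mu:=\min(1,2Lr)$ and $y:=(1-\mu)\Pi\tilde X_\tau$. Then $|\tilde X_\tau-y|\le Cr$ and $\mu/L\ge2\delta$. By \A{D} and convexity, $B(y,\mu/L)\subset\Ob$, so $\scap{y-a}{n}\ge\mu/L$ for all $a\in\dO$ and $n\in\Nc(a)$. Hence
\[
\scap{\tilde X_t-y}{\tilde n_t}\le\delta-\mu/L\le-\mu/(2L)\le-cr\qquad d\tilde\ell\text{-a.e.}
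\]
The process $\tilde X$ is bounded. It\^o's formula for $|\tilde X-y|^2$ on $[\tau,\tau+r^2]$ therefore gives
\[
0\le Cr^2-2cr\,\E[\tilde\ell_{\tau+r^2}-\tilde\ell_\tau\,|\,\Fc_\tau].
\]

2. Write $\zeta=\zeta(\tau,r)$. Since $\scap{X_t-X_\tau}{n_t}\le0$ $d\ell$-a.e., It\^o's formula gives $\E[|X_\zeta-X_\tau|^2\,|\,\Fc_\tau]\le C\,\E[\zeta-\tau\,|\,\Fc_\tau]$. It remains to note that $r^2\le4|X_\zeta-X_\tau|^2+(\zeta-\tau)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We may assume that $p\ge4$ is an integer.

\medskip
\noindent 1. \emph{Choice of the direction.} Using a finite $\delta$-net of $\dO$, choose a Borel map $\nu$ on $\Ob$, with finitely many values, such that $\nu(x)\in\Nc(x,\rho(x))$. Starting from $S_0:=0$, define
\[
x_j:=X_{S_j},\quad\rho_j:=\rho(x_j),\quad\nu_j:=\nu(x_j),\quad\omega_j:=\omega(x_j,4\rho_j),\quad S_{j+1}:=\zeta(S_j,\rho_j).
\]
Since $X$ is continuous and $\rho\ge\delta$, we have $S_j\uparrow\infty$. For $t\in[S_j,S_{j+1}]$, we have $|X_t-x_j|\le\rho_j/2$ and $\rho_j/2\le\rho(X_t)\le3\rho_j/2$. This has three consequences.

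First, $\bar B(x_{j+1},\rho_{j+1})\subset\bar B(x_j,4\rho_j)$, so that
\begin{equation}\label{c1}
|\nu_{j+1}-\nu_j|\le\omega_j .
\end{equation}
Second, let $\kappa_t$ be the number $\kappa$ of Lemma \ref{key} for $x=X_t$ and $\nu=\nu_j$. It is at most $\omega_j$, because $\bar B(X_t,3\delta)\subset\bar B(x_j,4\rho_j)$. It vanishes unless $\rho(X_t)\le4\delta$, which forces $\rho_j\le8\delta$. Hence
\begin{equation}\label{c2}
\kappa_t\le8\delta\,\omega_j/\rho_j .
\end{equation}
Third, $\bar B(x_j,4\rho_j)\subset\bar B(X_t,9\rho(X_t))$, so that $\omega_j/\rho_j^2\le\frac94G_\delta(X_t)$. By Lemma \ref{local}(ii),
\begin{equation}\label{c3}
\omega_j\le C\,\E\Big[\int_{S_j}^{S_{j+1}}G_\delta(X_t)\,dt\ \Big|\ \Fc_{S_j}\Big].
\end{equation}

\noindent 2. \emph{The total turning.} Set $\Lambda:=\ell+\tilde\ell$ and
\[
A_t:=\sum_{j\ge0}\one_{S_j<T}\ \omega_j\Big(\one_{S_j\le t}+\frac{\Lambda_{t\wedge S_{j+1}}-\Lambda_{t\wedge S_j}}{\rho_j}\Big).
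\]
Let $\tau$ be a finite stopping time, and let $J$ be the $\Fc_\tau$-measurable index with $S_J\le\tau<S_{J+1}$. Then
\[
A_\infty-A_{\tau-}\le2+2\,\frac{\Lambda_{\tau+\rho_J^2}-\Lambda_\tau}{\rho_J}+\sum_{j}\one_{\tau<S_j<T}\ \omega_j\Big(1+\frac{\Lambda_{S_j+\rho_j^2}-\Lambda_{S_j}}{\rho_j}\Big).
\]
We condition the $j$-th term on $\Fc_{S_j}$. Lemma \ref{local}(i), \eqref{c3} and the strong Markov property of $X$ give
\[
\E[A_\infty-A_{\tau-}\,|\,\Fc_\tau]\le C+C\,\E\Big[\int_\tau^{\tau+T+(L+1)^2}G_\delta(X_t)\,dt\ \Big|\ \Fc_\tau\Big]\le C(1+\Rc(\delta)).
\]
By \eqref{energy},
\begin{equation}\label{Ap}
\|A_\infty\|_p\le C(1+\Rc(\delta)).
\end{equation}

\noindent 3. \emph{Propagation.} For $t\in[S_j,S_{j+1})$, set $Z_t:=\Psi_{\nu_j}(X_t-\tilde X_t)^{1/2}$, and let $Z^*_t:=\sup_{s\le t\wedge\theta}Z_s$. The process $Z$ is bounded and $Z_0=0$. Moreover $|X_t-\tilde X_t|\le Z_t+2\delta$, so $|X_t-U_t|\le Z_t+3\delta$ for $t<\theta$.

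Fix $t\le T$ and apply \eqref{ito} to $X-\tilde X$ on each interval $[S_j,S_{j+1}]$, up to a time $s\le t\wedge\theta$. By Lemma \ref{key} and \eqref{c2}, the two reflection terms on this interval contribute at most
\[
16\,\delta\,Z^*_t\,\omega_j\,(\Lambda_{S_{j+1}}-\Lambda_{S_j})/\rho_j .
\]
At time $S_{j+1}$, the segment moves by at most $2\delta\omega_j$, by \eqref{c1}. Thus $Z^2$ jumps by at most $4\delta\omega_jZ^*_t$. Summing over $j$ and using \A{HL}, we obtain
\[
Z_s^2\le16\,\delta A_\infty Z^*_t+C\int_0^t(Z^*_r+\delta)^2dr+M_s,\qquad s\le t\wedge\theta,
\]
where $M$ is a continuous martingale, stopped at $\theta$, with $M_0=0$ and $d\langle M\rangle_r\le C(Z^*_r+\delta)^4dr$. Take the supremum over $s$, and use $16\delta A_\infty Z_t^*\le\frac12(Z^*_t)^2+128\,\delta^2A_\infty^2$. The Burkholder--Davis--Gundy and H\"older inequalities then give
\[
\E[(Z^*_t)^p]\le C\delta^p\big(1+\E[A_\infty^p]\big)+C\int_0^t\E[(Z^*_r)^p]\,dr .
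\]
Gronwall's lemma and \eqref{Ap} complete the proof. \qed

\subsection{Proof of Theorem \ref{main}}\label{secschemes}

We use Theorem \ref{thmR}, which is proved independently in the next section. The processes $X$ and $\bar X$ are bounded. Since $\scap{x}{\Pi x-x}\le0$, the moments of $\sup_{t\le T}|X^h_t|$ are bounded uniformly in $h$. We may therefore assume that $h$ is small. Set $\varepsilon:=K(h|\log h|)^{1/2}$, where $K$ is a large constant.

\medskip
\noindent 1. \emph{The projected scheme.} For $t\in[t_i,t_{i+1}]$, let $Y^i_t:=b(\bar X_{t_i})(t-t_i)+\sigma(\bar X_{t_i})(W_t-W_{t_i})$. Let $k_0:=0$ and $k_{i+1}:=\bar X_{t_{i+1}}-\bar X_{t_i}-Y^i_{t_{i+1}}$. Then $|k_{i+1}|\le|Y^i_{t_{i+1}}|$, and $k_i/|k_i|\in\Nc(\bar X_{t_i})$ whenever $k_i\ne0$. We spread each projection over the following step:
\[
\tilde X_t:=\bar X_{t_i}+Y^i_t-\frac{t_{i+1}-t}{h}\,k_i,\qquad t\in[t_i,t_{i+1}].
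\]
This process is continuous and adapted, starts from $X_0$, and satisfies $d\tilde X_t=dY^i_t+h^{-1}k_i\,dt$ on $[t_i,t_{i+1}]$. Let
\[
\theta:=\inf\{t:|W_t-W_{\phi(t)}|\ge\varepsilon\}\wedge T,\qquad\delta:=2L(h+\varepsilon).
\]
Then $|\tilde X_t-\bar X_{\phi(t)}|\le\delta$ for $t\le\theta$. Hence $\tilde X_{\cdot\wedge\theta}$ is a $\delta$-solution up to $\theta$, with $U=\bar X_{\phi}$. For $K$ large, Gaussian tail bounds give $\P[\theta<T]\le Ch^p$. By Proposition \ref{prop} and Theorem \ref{thmR},
\[
\Err_p(h)\le C\delta|\log\delta|^2+Ch\le Ch^{1/2}|\log h|^{5/2}.
\]

\noindent 2. \emph{Penalization.} Let $F_t:=\dist(X^h_t,\Oc)^2$ and $\theta:=\inf\{t:F_t\ge\varepsilon^2\}\wedge T$. Then $X^h_{\cdot\wedge\theta}$ is an $\varepsilon$-solution up to $\theta$. By \eqref{ito},
\[
dF_t\le\big(-2F_t/h+2LF_t^{1/2}+L^2\big)dt+dM_t ,
\]
where the martingale part $M$ of $F$ satisfies $d\langle M\rangle_t\le4L^2F_t\,dt$. With $c_0:=(4L^2)^{-1}$, the drift of $e^{c_0F_t/h}$ is thus at most
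\[
\frac{c_0}{h}\,e^{c_0F_t/h}\Big(3L^2-\frac{F_t}{h}\Big)\le\frac Ch .
\]
It follows that $\P[\theta<T]\le Ch^{-1}e^{-c_0\varepsilon^2/h}\le Ch^{2p}$ for $K$ large. We conclude as in Step 1, using the Cauchy--Schwarz inequality on $\{\theta<T\}$. \qed

\section{Turning of the normal: Proof of Theorem \ref{thmR}}\label{sec5}

We begin with reflected Brownian motion, and then localize.

\subsection{Reflected Brownian motion}

Let $R^x$ be the solution of \eqref{sde} for $b=0$, $\sigma=I_d$ and $X_0=x$. A bounded convex domain is Lipschitz. By \cite{BaHs90} and pathwise uniqueness, $R^x$ is therefore the diffusion generated by one half of the Neumann Laplacian. Its transition density satisfies
\begin{equation}\label{gauss}
p_t(x,y)\le C\,t^{-d/2}e^{-c|x-y|^2/t},\qquad0<t\le1,\quad x\in\Ob,\ y\in\Oc,
\end{equation}
see Section 3 of \cite{BaHs91} or Theorem 3.2.9 of \cite{Da89}. (The planar case also follows from the case $d=3$, applied to $\Oc\times(0,1)$.)

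The geometry enters through the following lemma, proved in the Appendix.

\begin{Lemma}\label{geom}
Under \A{D}, for all $x\in\R^d$ and $0<s\le r$,
\[
\int_{\Oc\cap B(x,r)}\omega(y,s)\,dy\le C\,s^2r^{d-2}.
\]
\end{Lemma}

\begin{Lemma}\label{rbm}
For each $T_0>0$ there is $C>0$ such that
\[
\sup_{x\in\Ob}\Big\|\int_0^{T_0}G_\delta(R^x_t)\,dt\Big\|_2\le C|\log\delta|^2 .
\]
\end{Lemma}

\begin{proof}
For $s^2\le t\le1$, we split $\Oc$ into annuli of width $\sqrt t$ around $x$. By \eqref{gauss} and Lemma \ref{geom},
\[
\E[\omega(R^x_t,s)]\le Ct^{-d/2}\sum_{k\ge1}e^{-c(k-1)^2}s^2(k\sqrt t)^{d-2}\le C\,\frac{s^2}{t}.
\]
For $t<s^2$ we use $\omega\le2$. Hence, for all $s\ge\delta$,
\[
\E\int_0^1\omega(R^x_t,s)\,dt\le Cs^2|\log\delta| .
\]
Let $s_k:=2^k\delta$, and let $k_\delta\le C|\log\delta|$ be the first index with $s_{k_\delta}\ge L+1$. Each $y\in\Ob$ satisfies $s_k/2<\rho(y)\le s_k$ for some $0\le k\le k_\delta$, so
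\[
G_\delta(y)\le4\sum_{k=0}^{k_\delta}s_k^{-2}\,\omega(y,9s_k).
\]
Thus $\sup_x\E\int_0^1G_\delta(R^x_t)\,dt\le C|\log\delta|^2$. The Markov property and \eqref{energy} give the claim.
\end{proof}

\subsection{Localization}

\noindent 1. We shrink the neighborhoods in \A{C}. In case \A{C1}, we can assume that $c\le\lambda\le C$ on $\mathcal V\cap\Ob$. In case \A{C2}, we can assume that $\rho$ is $C^2$ on $\mathcal V\cap\Ob$ with bounded derivatives, see Section 14.6 of \cite{GiTr98}, that $|\sigma^*D\rho|\ge c$ there, and that the normal is Lipschitz on the part of $\dO$ within a fixed distance of $\mathcal V$. These bounds do not depend on $\delta$.

Finitely many of these sets cover $\dO$. Hence there is $r_0\in(0,1]$ such that, for each $X_0\in\Ob$, the ball $\bar B(X_0,r_0)$ either lies in one of them or is at distance at least $r_0$ from $\dO$. With $\zeta:=\zeta(0,r_0)$ as in \eqref{zeta}, it suffices to prove that
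\begin{equation}\label{loc}
\sup_{X_0\in\Ob}\E\int_0^\zeta G_\delta(X_t)\,dt\le C|\log\delta|^2 .
\end{equation}
Indeed, let $\zeta_0:=0$ and $\zeta_{k+1}:=\zeta(\zeta_k,r_0)$. By Lemma \ref{local}(ii),
\[
cr_0^2\sum_k\P[\zeta_k<1]\le\E\sum_k\one_{\zeta_k<1}(\zeta_{k+1}-\zeta_k)\le2,
\]
so the theorem follows from \eqref{loc} and the strong Markov property. If the ball is at distance at least $r_0$ from $\dO$, then $G_\delta\le2r_0^{-2}$ on it. Two cases remain.

\medskip
\noindent 2. \emph{Smooth non-characteristic boundary.} Here we adapt the test function argument of Section 5 of \cite{BoMe09}. On the ball we have $\omega(x,9\rho(x))\le C\rho(x)$. This follows from the Lipschitz continuity of the normal if $\rho(x)$ is small, and from $\omega\le2$ otherwise. Thus $G_\delta\le C/\rho$. The bounded function $F:=\rho\log\rho$ satisfies
\[
|DF|\le C|\log\delta|,\qquad \scap b{DF}+\tfrac12\operatorname{Tr}[\sigma\sigma^*D^2F]\ge\frac{|\sigma^*D\rho|^2}{2\rho}-C|\log\delta| .
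\]
Since $\E[\ell_1]\le C$ by Lemma \ref{local}(i), It\^o's formula on $[0,\zeta]$ gives $\E\int_0^\zeta\rho(X_t)^{-1}dt\le C|\log\delta|$.

\medskip
\noindent 3. \emph{Isotropic noise.} Change time by $t\mapsto\int_0^t\lambda(X_s)\,ds$. Up to the stopping time $\zeta':=\int_0^\zeta\lambda(X_s)\,ds$, which is bounded by a constant $T_0$, the time-changed process solves
\[
dX'_t=(b/\lambda)(X'_t)\,dt+dB_t+n'_t\,d\ell'_t .
\]
Here $B$ is a Brownian motion, continued after $\zeta'$ on an extension of the space. The drift is bounded. By Girsanov's theorem, there is a measure $\Q$ with $\E^\Q[(d\P/d\Q)^2]\le C$ under which $B+\int_0^{\cdot\wedge\zeta'}(b/\lambda)(X'_t)\,dt$ is a Brownian motion. Let $R$ be the reflected Brownian motion that it drives from $X_0$. By uniqueness for the Skorokhod problem \cite{Ta79}, $X'=R$ on $[0,\zeta']$. Therefore
\[
\E\int_0^\zeta G_\delta(X_t)\,dt\le C\,\E^\Q\Big[\Big(\int_0^{T_0}G_\delta(R_t)\,dt\Big)^2\Big]^{1/2},
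\]
and \eqref{loc} follows from Lemma \ref{rbm}. \qed

\section{Optimality of the exponent $\frac14$: Proof of Theorem \ref{lower}}\label{sec6}

Until the last step, $\Oc$ is given by \eqref{domain}, $T=1$, $b=0$ and $\sigma=\operatorname{diag}(\eta,1,0)$ with $0<\eta<1$. We write $X=(x,y,z)$ and $\bar X=(\bar x,\bar y,\bar z)$.

For fixed $z$, the section of the domain is a wedge whose tip is cut off at height $z^2$. The coordinate $z$ only moves when the process is reflected on this cut. When $z^2$ is small compared with $h^{1/2}$, the scheme overestimates this reflection.

\subsection{Barriers in a wedge}

The set $\Ob$ is defined by the concave constraints $y-x\ge0$, $y+x\ge0$, $y-z^2\ge0$ and $1-y\ge0$, with gradients
\[
m_1=(-1,1,0),\qquad m_2=(1,1,0),\qquad m_3=(0,1,-2z),\qquad m_4=(0,-1,0).
\]
Since all four inequalities are strict in $\Oc$, every inward normal is a non-negative combination of the gradients of the active constraints. If $0<z<1$, at most one of the first two constraints and at most one of the last two are active. The coefficients of a unit normal are then unique and bounded by an absolute constant, as the first two coordinates show.

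Set
\[
\vartheta:=\arctan(1/\eta)\in(\tfrac\pi4,\tfrac\pi2),\qquad\alpha:=2-\frac{\pi}{2\vartheta}\in(0,1).
\]
Note that $\alpha\to1$ as $\eta\to0$. For $0<q<1$ and $y>0$, we consider, as in \cite{VaWi85},
\[
\varphi_q(x,y):=\operatorname{Re}(w^q),\qquad w:=y+\mathrm{i}\,x/\eta .
\]
Then $\eta^2\partial_{xx}\varphi_q+\partial_{yy}\varphi_q=0$. On the wedge $\{|x|\le y\}$ we have $|\arg w|\le\vartheta$, and therefore
\begin{equation}\label{size}
cy^q\le\varphi_q\le Cy^q,\qquad cy^{q-1}\le\partial_y\varphi_q\le Cy^{q-1}.
\end{equation}
On the side $\{x=\pm y\}$ we have $\arg w=\pm\vartheta$, so the derivative in the inward normal direction is given by
\begin{equation}\label{side}
(\partial_y\mp\partial_x)\varphi_q=q\operatorname{Re}\big[(1\mp\mathrm i/\eta)\,w^{q-1}\big]=q\,(1+\eta^{-2})^{1/2}\,|w|^{q-1}\cos\big((2-q)\vartheta\big).
\end{equation}
It vanishes for $q=\alpha$ and is negative for $0<q<\alpha$.

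\subsection{Displacement of the diffusion}

\begin{Lemma}\label{cont}
If $X_0=(x_0,y_0,z_0)\in\Ob$ and $0<z_0<1$, then $z_0-\E[z_1]\le Cz_0^{3-2\alpha}$.
\end{Lemma}

\begin{proof}
As long as $0<z_t<1$, we can write $n_t\,d\ell_t=\sum_km_k\,d\ell^k_t$, where $0\le d\ell^k\le C\,d\ell$ and $\ell^k$ grows only when the $k$-th constraint is active. Thus $z_t=z_0\exp(-2\ell^3_t)$. It follows that $0<z_t\le z_0$, and hence $y_t>0$, for all $t$. By It\^o's formula and \eqref{side},
\[
\varphi_\alpha(x_t,y_t)-\int_0^t\partial_y\varphi_\alpha(x_s,y_s)\,(d\ell^3_s-d\ell^4_s)
\]
is a local martingale. By \eqref{size}, the integrand is at least $cz_0^{2\alpha-2}$ when $\ell^3$ grows, and at most $C$ when $\ell^4$ grows. Since $\varphi_\alpha$ is bounded on $\Ob$ and $\E[\ell_1]\le C$, localization gives $\E[\ell^3_1]\le Cz_0^{2-2\alpha}$. Finally, $z_0-z_1\le2z_0\ell^3_1$.
\end{proof}

\subsection{Displacement of the scheme}

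\begin{Lemma}\label{disc}
There are $y_*\in(0,\frac12)$ and $c>0$ such that, for $h$ small and all $X_0=(x_0,y_0,z_0)\in\Ob$ with $y_0\le y_*$ and $0<z_0\le h^{1/4}$,
\[
z_0-\E[\bar z_1]\ge c\,z_0\,h^{(1-\alpha)/2}.
\]
\end{Lemma}

\begin{proof}
1. \emph{Removing the lid.} Let $(\hat x_i,\hat y_i,\hat z_i)_{i\le N}$ be the scheme in the unbounded set $\{\max(|x|,z^2)\le y\}$. It equals $\bar X_{t_i}$ provided that $\hat y_j\le1$ for all $j\le i$. The projection at step $i+1$ adds a vector $\sum_{k\le3}\mu_km_k$, where the $m_k$ are evaluated at the new point, and $\mu_k\ge0$ vanishes unless the $k$-th constraint is active there. In particular,
\begin{equation}\label{zstep}
\hat z_{i+1}=\hat z_i/(1+2\mu_3).
\end{equation}
Thus $\hat z$ is positive and non-increasing, and so is $\bar z$ for the same reason. Also, $\hat y_N\ge W^2_1$.

We rescale by $(u_i,v_i):=h^{-1/2}(\hat x_i,\hat y_i)$. Let $\xi=(\xi^1,\xi^2)$ be the first two components of $h^{-1/2}(W_{t_{i+1}}-W_{t_i})$. Before projection, the rescaled point is $P:=(u_i+\eta\xi^1,v_i+\xi^2)$. After projection, it is $P':=(u_{i+1},v_{i+1})$. The properties of the projection give
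\begin{equation}\label{steps}
|P'-(u_i,v_i)|\le|\xi|,\qquad|P'-P|\le|\xi| .
\end{equation}
Since $z_0^2\le h^{1/2}$, we have $\mu_3=0$ whenever $v_{i+1}>1$. At most one side is active, and a push from a side leaves $y+|x|$ unchanged. Hence
\begin{equation}\label{inv}
v_{i+1}+|u_{i+1}|=v_i+\xi^2+|u_i+\eta\xi^1|+h^{-1/2}\mu_3 .
\end{equation}

Let $E_i:=\{|\xi^1|\le1,\ \xi^2\le-5\}$ and $p_1:=\P[E_i]>0$. On $E_i$, the right-hand side of \eqref{inv} is at most $2v_i-4+h^{-1/2}\mu_3$. We deduce that, on $E_i$,
\begin{equation}\label{good}
v_{i+1}\le\max(v_i-1,1),\qquad\text{and}\qquad\mu_3\ge2h^{1/2}\ \text{ if }v_i\le1 .
\end{equation}
The second claim holds because the left-hand side of \eqref{inv} is non-negative. For the first one, assume $v_{i+1}>1$, so that $\mu_3=0$. Then either $P'=P$ and $v_{i+1}\le v_i-5$, or $v_{i+1}=|u_{i+1}|$ and \eqref{inv} gives $v_{i+1}\le v_i-2$.

\medskip
\noindent 2. \emph{A discrete barrier.} Set $\Phi:=\varphi_\alpha+\varphi_{3\alpha/4}$. We claim that
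\begin{equation}\label{barrier}
\E[\Phi(u_{i+1},v_{i+1})\,|\,\Fc_{t_i}]\le\Phi(u_i,v_i)+C\exp\big(-\tfrac14v_i^{4/3}\big).
\end{equation}
Write $v=v_i$. By \eqref{size} and \eqref{steps}, $0\le\Phi(P')\le C(1+v+|\xi|)$. This proves \eqref{barrier} when $v$ is below any fixed constant. It also shows that the event $\{|\xi|>v^{2/3}\}$ contributes at most the last term.

Now let $v$ be large and $|\xi|\le v^{2/3}$. The second coordinates of $P$ and $P'$ lie in $[v/2,2v]$, so $\mu_3=0$. If $P'\ne P$, then $P'$ lies on a side of the wedge, with unit inward normal $n$, and $P=P'-sn$ with $0<s\le v^{2/3}$. By \eqref{side}, $\scap{D\Phi(P')}{n}\le-cv^{3\alpha/4-1}$, while $|D^2\Phi|\le Cv^{\alpha-2}$ between $P$ and $P'$. Taylor's formula gives
\[
\Phi(P)-\Phi(P')\ge s\,\big(cv^{3\alpha/4-1}-Cv^{\alpha-4/3}\big)\ge0
\]
for $v$ large, since $\alpha<\frac43$. Finally, $\xi\mapsto\Phi(P)$ is harmonic on the disc $\{|\xi|\le v^{2/3}\}$, and the law of $\xi$ is rotation invariant. By the mean value property,
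\[
\E\big[\Phi(P)\one_{|\xi|\le v^{2/3}}\,\big|\,\Fc_{t_i}\big]\le\Phi(u_i,v_i).
\]
This proves \eqref{barrier}.

\medskip
\noindent 3. \emph{Counting the visits to the tip.} Define
\[
\tau:=\min\{i:\ \hat y_i>1\ \text{ or }\ \hat z_i<z_0/2\}\wedge N,\qquad\Gamma(k):=\E\sum_{i<\tau}\one_{v_i\le k}.
\]
By \eqref{good}, $p_1\Gamma(k+1)\le\Gamma(k)+1$ for $k\ge1$. Hence $1+\Gamma(k)\le(2/p_1)^{k}(1+\Gamma(1))$. Summing \eqref{barrier} up to $\tau$, we obtain
\begin{equation}\label{count}
\E[\Phi(u_\tau,v_\tau)]\le\Phi(u_0,v_0)+C\sum_{k\ge1}e^{-\frac14(k-1)^{4/3}}\Gamma(k)\le C\big(y_*^\alpha h^{-\alpha/2}+1+\Gamma(1)\big),
\end{equation}
where $C$ does not depend on $y_*$.

Let $p_0:=\P[W^2_1>1]$. On $\{W_1^2>1\}$ we have $\hat y_N>1$. On this event, either $\hat y_\tau>1$, or the two schemes agree at step $\tau$ and $\bar z_1\le\hat z_\tau<z_0/2$. If $\P[\bar z_1<z_0/2]\ge p_0/2$, then $z_0-\E[\bar z_1]\ge p_0z_0/4$ and the lemma is proved. Otherwise $\P[\hat y_\tau>1]\ge p_0/2$, and the left-hand side of \eqref{count} is at least $ch^{-\alpha/2}$ by \eqref{size}. Fixing $y_*$ small, we get $\Gamma(1)\ge ch^{-\alpha/2}$ for $h$ small.

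On $\{i<\tau,\ v_i\le1\}\cap E_i$, the two schemes still agree at step $i+1$, by \eqref{good}. By \eqref{zstep} and \eqref{good}, $\bar z$ decreases at this step by at least $z_0h^{1/2}/2$. Therefore
\[
z_0-\E[\bar z_1]\ge\tfrac12\,p_1z_0h^{1/2}\,\Gamma(1)\ge cz_0h^{(1-\alpha)/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

Choose $\eta$ so small that
\[
\gamma_0:=\tfrac14+\tfrac{1-\alpha}2<\min(\gamma,\tfrac12).
\]
Let $r:=\varepsilon h^{1/4}$, where $\varepsilon\in(0,\frac12)$ is a small constant.

\medskip
\noindent\textbf{Proof of (i).} Take $X_0=(0,r^2,r)$. By Lemmas \ref{cont} and \ref{disc}, for $h$ small,
\[
\E[z_1-\bar z_1]\ge\big(c\,\varepsilon-C\varepsilon^{3-2\alpha}\big)h^{\gamma_0}.
\]
Since $\alpha<1$, the bracket is positive for $\varepsilon$ small. The right-hand side then exceeds $h^\gamma$ for $h$ small. \qed

\medskip
\noindent\textbf{Proof of (ii).} We let the equation produce a small value of $z$ by itself. Consider the domain $\Oc\times(-1,4)\times(-1,1)$, with coordinates $(x,y,z,s,g)$ and starting point $(0,y_*/2,0,0,0)$. Apart from reflection, the dynamics are
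\[
dx=\eta\,dW^1,\quad dy=dW^2,\quad dz=\psi(s)f(g)\,dt,\quad ds=dt,\quad dg=(1-s)^+dW^3,
\]
where $\psi(s):=6\big((s-1)(2-s)\big)^+$, $f(g):=e^{-1/|g|}$ and $f(0):=0$. The coefficients are Lipschitz, and we truncate them outside the domain. As $N$ is a multiple of $3$, the times $1$ and $2$ belong to the grid.

Let $X^\circ$ and $\bar X^\circ$ be the solution and the Euler scheme without reflection. Then $g^\circ$ is constant after time $1$, and $0\le z^\circ_t\le z^\circ_2=f(g^\circ_1)$. Fix $\gamma_1\in(\gamma_0,\frac12)$, and let $H\in\Fc_2$ be the event on which
\begin{gather*}
\sup_{t\le2}\big(|W^1_t|+|W^2_t|\big)\le\frac{y_*}8,\qquad\sup_{t\le1}|g^\circ_t|\le\frac12,\qquad\frac r2\le f(g^\circ_1)\le r,\\
\max_{t_i\le2}|X^\circ_{t_i}-\bar X^\circ_{t_i}|\le h^{\gamma_1}.
\end{gather*}
The first condition has a fixed positive probability and is independent of $g^\circ$. The third one confines $|g^\circ_1|$ to an interval close to $0$, of length at least $c|\log h|^{-2}$. The process $g^\circ$ is a deterministic time change of a Brownian motion. When killed at $\pm\frac12$, it thus has at time $1$ a density which is bounded from below near $0$. The last condition fails with probability $O(h)$, because the ordinary Euler scheme has order $\frac12$ in every $L^p$. Hence $\P[H]\ge c|\log h|^{-2}$ for $h$ small.

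On $H$, for $h$ small, neither $X^\circ$ nor $\bar X^\circ$ reaches the boundary before time $2$. They coincide with $X$ and $\bar X$ up to this time, and
\[
y_2,\bar y_2\le y_*,\qquad z_2\in[r/2,r],\qquad\bar z_2\in[r/4,2r],\qquad|z_2-\bar z_2|\le h^{\gamma_1}.
\]
On $[2,3]$, the drift of $z$ vanishes. Since the domain is a product, the first three coordinates of $X$ and $\bar X$ then evolve as in (i). Lemmas \ref{cont} and \ref{disc} give, on $H$,
\[
\E[z_3-\bar z_3\,|\,\Fc_2]\ge\big(c\,\varepsilon-C\varepsilon^{3-2\alpha}\big)h^{\gamma_0}-h^{\gamma_1},
\]
with $c$ and $C$ independent of $\varepsilon$. For $\varepsilon$ small and then $h$ small, we conclude that
\[
\E|X_3-\bar X_3|\ge c\,h^{\gamma_0}|\log h|^{-2}\ge h^\gamma .
\]
\qed

\appendix
\section*{Appendix: Proof of Lemma \ref{geom}}

Set $r_1:=(10L)^{-1}$.

\medskip
\noindent 1. \emph{Reduction to a graph.} Assume first that $s\le r\le r_1$. If the integral is not zero, there is $a\in\dO$ with $|a-x|\le2r_1$. All the balls $\bar B(y,s)$ with $y\in B(x,r)$ are then contained in $B:=B(a,5r_1)$. Choose orthonormal coordinates $y=(y',y^d)$ with $e_d=-a/|a|$. If $a_1\in\dO\cap B$ and $n\in\Nc(a_1)$, then $\scap{-a_1}n\ge L^{-1}$ by \A{D}, and so $\scap n{e_d}\ge(2L^2)^{-1}$. The corresponding supporting hyperplanes are thus graphs of affine functions of $y'$ with slopes at most $2L^2$. Their supremum $F$ is convex and $2L^2$-Lipschitz on $\R^{d-1}$. Since $\Pi$ maps $B$ into itself, every point of $B\setminus\Ob$ lies strictly below one of these hyperplanes. Hence
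\[
\Ob\cap B=\{y^d\ge F(y')\}\cap B .
\]
The normals at a point $(u,F(u))\in B$ are the vectors $(-\xi,1)/(1+|\xi|^2)^{1/2}$, where $\xi$ ranges over the subdifferential $\partial F(u)$. They are $1$-Lipschitz functions of $\xi$. For $y\in B(x,r)$, it follows that
\[
\omega(y,s)\le\one_{|y^d-F(y')|\le Cs}\ \operatorname{diam}\partial F\big(\bar B(y',s)\big).
\]

\noindent 2. \emph{Second differences.} Set $s':=2\sqrt d\,s$ and
\[
J_i(u):=F(u+s'e_i)+F(u-s'e_i)-2F(u)\ge0,\qquad J:=\sum_{i<d}J_i .
\]
Fix $u$ and $\xi\in\partial F(u)$. The function $\tilde F:=F-F(u)-\scap\xi{\cdot-u}$ is convex and non-negative, and it is at most $J(u)$ at the points $u\pm s'e_i$. Their convex hull contains $\bar B(u,2s)$, so $0\le\tilde F\le J(u)$ on this ball. The subgradients of $\tilde F$ on $\bar B(u,s)$ therefore have norm at most $J(u)/s$, and
\[
\operatorname{diam}\partial F\big(\bar B(u,s)\big)\le2J(u)/s .
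\]
The integral of $J_i$ along any line parallel to $e_i$ equals $(s')^2$ times the total increase of the slope of $F$ on that line. It is thus at most $4L^2(s')^2$. By Fubini's theorem,
\[
\int_{B(x,r)}\omega(y,s)\,dy\le C\int_{|u-x'|\le r}J(u)\,du\le Cs^2r^{d-2}.
\]

\noindent 3. \emph{Large scales.} If $s\le r_1<r$, we cover $\Oc$ by a fixed number of balls of radius $r_1$ and get $\int_\Oc\omega(y,s)\,dy\le Cs^2$. The same bound is trivial if $s>r_1$. In both cases $s^2\le Cs^2r^{d-2}$, because $r>r_1$ and $d\ge2$. \qed

\end{document}
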